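\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Sandwiched SDEs driven by H\"older noises:\\ a short proof via Fermat's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Nunno, Mishura and Yurchenko-Tytarenko on stochastic differential equations with a singular repelling drift and additive H\"older noise. The theorem says that the solution exists, is unique and keeps an explicit distance from one or two moving bounds, which gives its inverse moments. We replace the noise and the bound by their moving averages and evaluate the drift at a single minimum point. Existence and the distance estimate then follow together, under the original assumptions and without stopping times. The only result used beyond calculus is Picard's theorem for globally Lipschitz equations.
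\\[11pt]
\textbf{Keywords:} sandwiched process, singular drift, H\"older noise, inverse moments, moving average\\
\textbf{MSC 2020:} 60H10; 60G17; 34A12
\end{abstract}

\section*{Introduction}

A drift that blows up at the edge of an interval can confine the solution of a stochastic differential equation (SDE) to that interval, even though the noise is additive. Two classical instances, with $W$ a Wiener process, are
\[
    dY_t=\Big(\frac{\theta_1}{Y_t}-\theta_2Y_t\Big)dt+\sigma\,dW_t
    \qquad\text{and}\qquad
    dY_t=-\frac{\theta Y_t}{1-Y_t^2}\,dt+\sigma\,dW_t .
\]
For suitable parameters, the first describes the square root of the Cox--Ingersoll--Ross process \cite{CIR} and lives on $(0,\infty)$. The second is the Tsallis--Stariolo--Borland model \cite{dO} and lives on $(-1,1)$.

Di Nunno, Mishura and Yurchenko-Tytarenko \cite{DMY} replaced $W$ by an arbitrary $\lambda$-H\"older process $Z$ and allowed the edges to move. They studied
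\begin{equation}\label{eq:sde}
    Y_t=Y_0+\int_0^t b(s,Y_s)\,ds+Z_t,\qquad t\in[0,T],
\end{equation}
in two settings.
\begin{itemize}
    \item[\textbf{(A)}] The drift is defined above a $\lambda$-H\"older curve $\varphi$. Near the curve it pushes upwards with strength at least $c(y-\varphi(t))^{-\gamma}$.
    \item[\textbf{(B)}] The drift is defined between two $\lambda$-H\"older curves $\varphi<\psi$ and repels from both in this way.
\end{itemize}
For $\gamma>\frac1\lambda-1$ they proved that \eqref{eq:sde} has a unique solution, whose distance to the curves is at least of order $\Lambda^{-1/(\gamma\lambda+\lambda-1)}$ when the H\"older constant $\Lambda$ of the noise is large. These estimates and the resulting inverse moments, \cite[Theorems 2.6 and 3.2]{DMY}, are the main results of that paper. They were later applied to numerical schemes \cite{DMY2} and to volatility modelling \cite{DMY3}. Our purpose is to prove them, together with the existence and uniqueness they presuppose, in a simpler way.

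The condition on $\gamma$ already appears in the work of Hu, Nualart and Song \cite{HNS}, who treated $\varphi\equiv0$ and $\lambda>\frac12$. They excluded a zero of the solution by examining the path just before it. Their inverse moments come from Malliavin calculus and hold on a restricted time interval. The proof in \cite{DMY} is entirely pathwise and has three stages.\footnote{Statement numbers and descriptions of proofs refer to the arXiv text of \cite{DMY}. We have not compared it with the journal text.} First, a local solution is built as a monotone limit (the authors note that Picard iteration could serve instead). Second, hitting $\varphi$ is ruled out by a last-passage argument. Third, for each $t$ the path is followed back to its last passage through a small level, the drift is integrated along this excursion, and an auxiliary function is minimised. Setting \textbf{(B)} uses a further approximation. The discrete estimate in \cite[Section 2]{DMY2} follows the third stage, and we know of no other proof of these bounds.

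Our proof looks at the drift at one instant only. The function $Y-Z$ is $C^1$ and has to stay above the rough obstacle $\varphi-Z$. A moving average changes this obstacle by at most $\delta$ and gives it a slope $O(\delta^{1-1/\lambda})$. Where $Y-Z$ comes closest to the averaged obstacle, Fermat's rule bounds the drift by that slope. But within distance $3\delta$ of $\varphi$ the drift is at least of order $\delta^{-\gamma}$, which is larger for small $\delta$ because $\gamma>\frac1\lambda-1$. So the solution is away from $\varphi$ even at its closest approach. Applied to the equation with the drift frozen near the curves, this one observation replaces all three stages, in both settings.

The tools are classical. Freezing the drift outside a strip is the usual device in the method of lower and upper solutions \cite{DCH}, and it also occurs in the proof of \cite[Theorem 3.1]{DMY}. The moving average is Steklov's, and testing an equation at a minimum of the difference with a smooth function is familiar from viscosity solutions \cite{CIL}. What we believe to be new is their use in this problem, through Lemma \ref{l:fermat}.

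Section \ref{sec:prel} lists the assumptions and introduces the truncated equation. Sections \ref{sec:one} and \ref{sec:two} treat settings \textbf{(A)} and \textbf{(B)}. Section \ref{sec:compl}, which the proofs do not use, comments on the constant and the exponent.

\section{Preliminaries and assumptions}\label{sec:prel}

The assumptions below are those of \cite{DMY}. We fix $T>0$ and $\lambda\in(0,1)$.

\subsection{The noise}

The process $Z=\{Z_t,~t\in[0,T]\}$ satisfies:
\begin{itemize}
    \item[\textbf{(Z1)}] $Z_0=0$;
    \item[\textbf{(Z2)}] $|Z_t-Z_s|\le\Lambda|t-s|^\lambda$ for all $s,t\in[0,T]$, with a random variable $\Lambda\in(0,\infty)$.
\end{itemize}
We discard a null set so that both hold for every $\omega$, and we argue with $\omega$ fixed.

\subsection{The drift}

In setting \textbf{(A)} we are given a function $\varphi$ with $|\varphi(t)-\varphi(s)|\le K|t-s|^\lambda$ on $[0,T]$ and a constant $Y_0>\varphi(0)$. With $\mathcal D_a:=\{(t,y):t\in[0,T],~y>\varphi(t)+a\}$, we assume:
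\begin{itemize}
    \item[\textbf{(A1)}] $b$ is continuous on $\mathcal D_0$;
    \item[\textbf{(A2)}] on each $\mathcal D_\varepsilon$, $\varepsilon>0$, it is Lipschitz in $y$, with a constant $c_\varepsilon$ independent of $t$;
    \item[\textbf{(A3)}] for some $c,\gamma,y_*>0$, one has $b(t,y)\ge c(y-\varphi(t))^{-\gamma}$ whenever $0<y-\varphi(t)\le y_*$;
    \item[\textbf{(A4)}] $\gamma>\frac{1-\lambda}{\lambda}$.
\end{itemize}

In setting \textbf{(B)} we are given functions $\varphi<\psi$ with $|\varphi(t)-\varphi(s)|+|\psi(t)-\psi(s)|\le K|t-s|^\lambda$ and a constant $Y_0\in(\varphi(0),\psi(0))$. With $\mathcal D_{a_1,a_2}:=\{(t,y):t\in[0,T],~\varphi(t)+a_1<y<\psi(t)-a_2\}$, we assume:
\begin{itemize}
    \item[\textbf{(B1)}] $b$ is continuous on $\mathcal D_{0,0}$;
    \item[\textbf{(B2)}] on each $\mathcal D_{\varepsilon_1,\varepsilon_2}$, $\varepsilon_1,\varepsilon_2>0$, it is Lipschitz in $y$, uniformly in $t$;
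    \item[\textbf{(B3)}] for some $c,\gamma,y_*>0$ and all $(t,y)\in\mathcal D_{0,0}$,
    \[
        b(t,y)\ge\frac{c}{(y-\varphi(t))^{\gamma}}\ \text{ if }\ y-\varphi(t)\le y_*,
        \qquad
        b(t,y)\le-\frac{c}{(\psi(t)-y)^{\gamma}}\ \text{ if }\ \psi(t)-y\le y_*;
    \]
    \item[\textbf{(B4)}] $\gamma>\frac{1-\lambda}{\lambda}$.
\end{itemize}
Note that $\psi(t)-\varphi(t)>2y_*$ for all $t$, since otherwise \textbf{(B3)} would give $b$ both signs at the midpoint.

Let $d:=y_*\wedge(Y_0-\varphi(0))$ in setting \textbf{(A)} and $d:=y_*\wedge(Y_0-\varphi(0))\wedge(\psi(0)-Y_0)$ in setting \textbf{(B)}. Put
\begin{equation}\label{eq:delta}
    \alpha:=\gamma\lambda+\lambda-1>0,\qquad H:=\Lambda+K,\qquad
    \delta:=\min\bigg\{\frac d3,\ \Big(\frac{c^\lambda}{3^{\gamma\lambda}H}\Big)^{1/\alpha}\bigg\}.
\end{equation}
Thus $\delta$ is the largest number such that
\begin{equation}\label{eq:choice}
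    3\delta\le d\qquad\text{and}\qquad H^{1/\lambda}\delta^{1-1/\lambda}\le c\,(3\delta)^{-\gamma}.
\end{equation}

\subsection{The truncated equation}\label{ss:trunc}

A \emph{solution} of \eqref{eq:sde} is a continuous path that satisfies the equation and whose graph lies in the domain of $b$. For $0<\varepsilon\le y_*$ let
\[
    b_\varepsilon(t,y):=b(t,\bar y),\qquad (t,y)\in[0,T]\times\mathbb R,
\]
where $\bar y$ is the point nearest to $y$ in $[\varphi(t)+\varepsilon,\infty)$ in setting \textbf{(A)}, and in $[\varphi(t)+\varepsilon,\psi(t)-\varepsilon]$ in setting \textbf{(B)}. This function is continuous, and globally Lipschitz in $y$ uniformly in $t$. By Picard's theorem, the problem
\begin{equation}\label{eq:ode}
    u'(t)=b_\varepsilon(t,u(t)+Z_t),\qquad u(0)=Y_0,
\end{equation}
has exactly one $C^1$ solution on each interval $[0,t]\subset[0,T]$. Hence $Y^\varepsilon:=u+Z$ is the only solution of \eqref{eq:sde} with $b_\varepsilon$ in place of $b$. For deterministic $\varepsilon$ it is adapted to the filtration of $Z$, because the Picard iterates are.

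By compactness, any solution of \eqref{eq:sde} on $[0,t]$ keeps a positive distance from the curves, so it equals $Y^\varepsilon$ on $[0,t]$ for all small $\varepsilon$. This proves uniqueness, including local uniqueness. It also shows that a solution existing for every $\omega$ is an adapted process, namely $\lim_n Y^{1/n}$. What remains is to show that $Y^\delta$ stays at distance at least $\delta$ from the curves, for then $b_\delta(t,Y^\delta_t)=b(t,Y^\delta_t)$ and $Y^\delta$ solves \eqref{eq:sde}.

\section{SDE with a one-sided sandwich}\label{sec:one}

\subsection{Existence, uniqueness and the lower bound}

We start with a form of Fermat's rule for the difference of a smooth function and a H\"older function. It does not involve the equation.

\begin{lemma}\label{l:fermat}
    Let $H,\delta>0$, let $u\in C^1[0,T]$, and let $|f(t)-f(s)|\le H|t-s|^\lambda$ on $[0,T]$. Then there is $\tau\in[0,T]$ such that
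    \[
        \min_{[0,T]}(u-f)\ge u(\tau)-f(\tau)-2\delta,
    \]
    and either $\tau=0$ or $u'(\tau)\le H^{1/\lambda}\delta^{1-1/\lambda}$.
\end{lemma}

\begin{proof}
    Set $f(s):=f(0)$ for $s<0$, $h:=(\delta/H)^{1/\lambda}$ and $g(t):=\frac1h\int_{t-h}^tf(s)\,ds$. On intervals of length $h$ the function $f$ varies by at most $\delta$, so
    \[
        |g-f|\le\delta,\qquad g'(t)=\frac{f(t)-f(t-h)}{h}\le\frac\delta h=H^{1/\lambda}\delta^{1-1/\lambda}.
    \]
    Let $\tau$ be a minimum point of $u-g$ on $[0,T]$. If $\tau>0$, the left derivative there is nonpositive, that is, $u'(\tau)\le g'(\tau)$. Moreover, $u-f\ge u-g-\delta\ge u(\tau)-g(\tau)-\delta\ge u(\tau)-f(\tau)-2\delta$.
\end{proof}

\begin{theorem}\label{th:one}
    Let \textbf{(A1)}--\textbf{(A4)} hold. Then \eqref{eq:sde} has a unique solution $Y$ on $[0,T]$ and, with $\delta$ from \eqref{eq:delta},
    \[
        Y_t\ge\varphi(t)+\delta,\qquad t\in[0,T].
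    \]
\end{theorem}

\begin{proof}
    Let $Y:=Y^\delta$. Apply Lemma \ref{l:fermat} to $u=Y-Z$ and $f=\varphi-Z$, for which $u-f=Y-\varphi$. We claim that
    \[
        Y_\tau-\varphi(\tau)\ge3\delta.
    \]
    If $\tau=0$, this holds because $3\delta\le d$. If $\tau>0$, then \eqref{eq:ode}, the lemma and \eqref{eq:choice} give
    \[
        b_\delta(\tau,Y_\tau)=u'(\tau)\le c\,(3\delta)^{-\gamma},
    \]
    whereas \textbf{(A3)} gives $b_\delta(\tau,y)>c\,(3\delta)^{-\gamma}$ for every $y<\varphi(\tau)+3\delta$. The claim follows, and the lemma yields $\min(Y-\varphi)\ge3\delta-2\delta=\delta$. By Subsection \ref{ss:trunc}, $Y$ is the unique solution of \eqref{eq:sde}.
\end{proof}

\subsection{Moments of the solution}

In \cite{DMY} the estimates are written in terms of
\[
    \tilde\Lambda:=\max\{\Lambda,\ K,\ \kappa d^{-\alpha}\},
\]
where $\kappa=2^\alpha(2\beta)^{\lambda-1}$ with $\beta=(1-\lambda)\big(\frac\lambda c\big)^{\frac{\lambda}{1-\lambda}}$ in setting \textbf{(A)}, and $\kappa=2^\alpha(4\beta)^{\lambda-1}$ with $\beta=(1-\lambda)\big(\frac{\lambda}{2^\gamma c}\big)^{\frac{\lambda}{1-\lambda}}$ in setting \textbf{(B)}. All that matters is that $\kappa>0$ depends only on $\lambda,\gamma,c$. Since $H\le2\tilde\Lambda$, in both settings \eqref{eq:delta} gives
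\begin{equation}\label{eq:translate}
    \delta^{-\alpha}=\max\big\{3^\alpha d^{-\alpha},\ 3^{\gamma\lambda}c^{-\lambda}H\big\}\le C\tilde\Lambda,
    \qquad C:=\max\big\{3^\alpha\kappa^{-1},\ 2\cdot3^{\gamma\lambda}c^{-\lambda}\big\}.
\end{equation}
We obtain \cite[Theorem 2.6]{DMY}.

\begin{theorem}\label{th:inverse}
    Let \textbf{(A1)}--\textbf{(A4)} hold and $r>0$. Then
    \begin{itemize}
        \item[1)] $(Y_t-\varphi(t))^{-r}\le C^{r/\alpha}\,\tilde\Lambda^{r/\alpha}$ for all $t\in[0,T]$, where $C$ depends only on $\lambda$, $\gamma$ and $c$;
        \item[2)] if $\mathbb E\Lambda^{r/\alpha}<\infty$, then $\mathbb E\big[\sup_{t\in[0,T]}(Y_t-\varphi(t))^{-r}\big]<\infty$.
    \end{itemize}
\end{theorem}

\begin{proof}
    Item 1) is Theorem \ref{th:one} combined with \eqref{eq:translate}. Item 2) follows because $\tilde\Lambda$ exceeds $\Lambda$ by at most a deterministic constant.
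\end{proof}

Fermat's rule also gives the upper bound of \cite[Theorem 2.5]{DMY}. It is not needed for the main results, and we include it for completeness.

\begin{theorem}\label{th:upper}
    Let \textbf{(A1)}--\textbf{(A4)} hold. There is a deterministic $N$ such that $|Y_t|\le e^{2NT}(N+2\Lambda T^\lambda)$ on $[0,T]$. In particular, for $r>0$, $\mathbb E\Lambda^r<\infty$ implies $\mathbb E\big[\sup_{t\in[0,T]}|Y_t|^r\big]<\infty$.
\end{theorem}

\begin{proof}
    By \textbf{(A1)} and \textbf{(A2)}, there is $N\ge|Y_0|+\lVert\varphi\rVert_\infty+2$ such that $b(t,y)\le Ny$ for all $t$ and all $y\ge N$. Put $z:=\Lambda T^\lambda$ and $u:=Y-Z$, and let $\tau$ be a maximum point of $e^{-2Nt}u(t)$. If $u(\tau)>N+z$, then $\tau>0$ and $Y_\tau>N$, which leads to the contradiction
    \[
        2Nu(\tau)\le u'(\tau)=b(\tau,Y_\tau)\le N(u(\tau)+z)<2Nu(\tau).
    \]
    Hence $u\le e^{2NT}(N+z)$ on $[0,T]$. It remains to use $-N<\varphi<Y\le u+z$.
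\end{proof}

\section{SDE with a two-sided sandwich}\label{sec:two}

The same argument, applied once to each curve, proves \cite[Theorems 3.1 and 3.2]{DMY}.

\begin{theorem}\label{th:two}
    Let \textbf{(B1)}--\textbf{(B4)} hold and $r>0$. Then \eqref{eq:sde} has a unique solution $Y$ on $[0,T]$, and
    \begin{itemize}
        \item[1)] with a constant $L>0$ depending only on $\lambda$, $\gamma$ and $c$,
        \[
            \varphi(t)+L\tilde\Lambda^{-1/\alpha}\le Y_t\le\psi(t)-L\tilde\Lambda^{-1/\alpha},\qquad t\in[0,T];
        \]
        \item[2)] if $\mathbb E\Lambda^{r/\alpha}<\infty$, then $\sup_t(Y_t-\varphi(t))^{-r}$ and $\sup_t(\psi(t)-Y_t)^{-r}$ have finite expectations.
    \end{itemize}
\end{theorem}

\begin{proof}
    Let $Y:=Y^\delta$. Since $\varphi+3\delta\le\varphi+y_*<\psi-\delta$, the upper truncation does not affect the points $y<\varphi(t)+3\delta$, and \textbf{(B3)} gives $b_\delta(t,y)>c\,(3\delta)^{-\gamma}$ at these points. This is the only property of the drift used to bound $Y^\delta$ in the proof of Theorem \ref{th:one}, so $Y\ge\varphi+\delta$. The reflection
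    \[
        \big(Y,\ Z,\ \varphi,\ \psi,\ b(t,y)\big)\longmapsto\big({-Y},\ {-Z},\ {-\psi},\ {-\varphi},\ {-b(t,-y)}\big)
    \]
    preserves the assumptions, the number $\delta$ and the truncated equation, so also $Y\le\psi-\delta$. By Subsection \ref{ss:trunc}, $Y$ is the unique solution of \eqref{eq:sde}. Now \eqref{eq:translate} gives item 1) with $L=C^{-1/\alpha}$, and item 2) follows as in Theorem \ref{th:inverse}.
\end{proof}

\section{Complements: the constant and the exponent}\label{sec:compl}

\begin{remark}[\emph{the explicit constant}]
    The main theorems of \cite{DMY} leave the constant unspecified, but \cite[Remark 2.8]{DMY} records a value in setting \textbf{(A)}. Its derivation treats $\tilde\Lambda$ as a H\"older constant of $\varphi-Z$, so there one should replace $\max\{\Lambda,K\}$ by $\Lambda+K$, as is done in \cite[Section 2]{DMY2}. With this reading, the bound is an instance of the following: if $H'\ge H$ and
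    \[
        \eta:=\bigg(\frac{c^\lambda}{2^{\gamma\lambda}\lambda^\lambda(1-\lambda)^{1-\lambda}H'}\bigg)^{1/\alpha}\le\frac d2,
    \]
    then $Y\ge\varphi+\eta$. The numerical factor here is better than the one in \eqref{eq:delta}. Fermat's rule recovers it if a straight line takes the place of the moving average.

    Indeed, put $A:=c(2\eta)^{-\gamma}$. The weighted inequality of arithmetic and geometric means gives
    \[
        \eta+Ax\ge\Big(\frac{\eta}{1-\lambda}\Big)^{1-\lambda}\Big(\frac{Ax}{\lambda}\Big)^{\lambda}=H'x^\lambda,\qquad x\ge0;
    \]
    this is the estimate of the auxiliary function in \cite{DMY}. Fix $t$ and let $\tau$ minimise $Y_s-Z_s-As$ over $s\in[0,t]$. Either $\tau=0$ or $b(\tau,Y_\tau)\le A$, and in both cases $Y_\tau-\varphi(\tau)\ge2\eta$. Therefore
    \[
        Y_t-\varphi(t)\ge2\eta+A(t-\tau)-H'(t-\tau)^\lambda\ge\eta.
    \]
\end{remark}

\begin{example}[\emph{the exponent $1/\alpha$ is optimal}]
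    Take $T=Y_0=1$, $\varphi\equiv0$ and $b(t,y)=y^{-\gamma}$. For $m\in(0,1)$ put $M:=m^{-\alpha}$ and $t_0:=((1-m)/M)^{1/\lambda}<1$, and let $Y_t:=m+M(t_0-t)^\lambda$ on $[0,t_0]$. Since $\gamma=\frac\alpha\lambda+\frac{1-\lambda}\lambda$,
    \[
        Y_t^{-\gamma}\le m^{-\alpha/\lambda}\big(M(t_0-t)^\lambda\big)^{-(1-\lambda)/\lambda}=M(t_0-t)^{\lambda-1},\qquad t<t_0.
    \]
    Hence the path $Z_t:=Y_t-1-\int_0^tY_s^{-\gamma}ds$, kept constant after $t_0$, satisfies \textbf{(Z1)} and \textbf{(Z2)} with $\Lambda=(1+\frac1\lambda)M$. The corresponding solution of \eqref{eq:sde} takes the value $m=(1+\frac1\lambda)^{1/\alpha}\Lambda^{-1/\alpha}$ at $t_0$, and $\Lambda\to\infty$ as $m\downarrow0$.
\end{example}

\end{document}
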